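# Long-Range Order in the Adiabatically Deformed Ensemble: A Hidden Phase in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow deformation of a thermal ensemble is known to generate power-law correlations. We show that it can generate true long-range order, in one dimension and from any finite temperature. The system is a closed, translation-invariant chain of spinless fermions whose hopping phases are controlled by spins on the links. Winding these phases once turns a thermal paramagnet into a spin spiral of wave vector $2\pi\bar n$, where $\bar n$ is the filling. Translation symmetry is broken spontaneously, which no such chain allows at non-zero temperature. We determine the ensemble exactly and show that the order of the adiabatic and thermodynamic limits is irrelevant. The only requirement is that local density fluctuations relax. We prove this (a) for free fermions, with explicit results at finite speed and size, and (b) for nearest-neighbor interactions throughout the Luttinger liquid range.

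---

A closed system whose Hamiltonian changes slowly need not stay thermal. Kennes [1] proposed to exploit this and called the outcome the adiabatically deformed ensemble. In a dimerized chain this ensemble acquires a jump at the Fermi edge, and with it power-law correlations. That was shown exactly for free fermions, and by numerical and approximate methods for interacting ones. Ref. [1] leaves open whether such ensembles can host hidden phases, which thermal equilibrium does not reach.

Later work has mostly asked when the deformed state is thermal. Refs. [2,3] prove adiabatic theorems at non-zero temperature, and Ref. [4] constrains quasi-static processes in infinite systems. Refs. [5–7] report locally thermal states after slow ramps of non-integrable chains.

In one dimension there is a sharp test for a hidden phase. By Araki's theorems [8], a translation-invariant finite-range chain with finite local dimension has a unique Gibbs state at every $T>0$, and this state clusters: its connected correlations vanish at large distance. Infinite local state spaces can evade this [9], and quenches from low temperature can show transient remnants of order [10]. The quadratic fermionic ramps of Ref. [1] cannot evade it. Their momentum-space correlation matrix is bounded, so two-point functions are square summable and Wick's theorem gives clustering.

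We find a deformation that passes the test. To our knowledge it is the first example of spontaneous long-range order obtained adiabatically from a thermal state of a chain in Araki's class. As in Ref. [1], "adiabatic" refers to the regime in which observables no longer depend on the ramp speed $v$.

The idea is as follows. Let a fermion acquire a phase $\phi$ whenever it hops across an up spin. Moving one up spin by $r$ links is then a gauge transformation. During a ramp $\phi=vt$ it amounts to a weak potential $v$ on the $r$ enclosed sites. After one winding, the two spin configurations differ by a phase equal to $2\pi$ times the *time-averaged* number of enclosed fermions. The instantaneous number fluctuates like $\sqrt r$, but its time average tends to the sharp value $\bar nr$. The spins therefore lock into a spiral, and nothing in the protocol selects its origin.

The ingredients have a history. The coupling is that of Schulz and Shastry [11] with one species made immobile. Each link spin acts like the spin galvanometer of Levitov, Lee and Lesovik [12]. The wave vector $2\pi\bar n$ is familiar from the flux insertion argument of Lieb, Schultz, Mattis and Oshikawa [13]. Holonomies from winding a density-dependent phase were studied for few-particle anyon chains in Ref. [14].

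Section I derives the ensemble from a single relaxation condition. Sections II and III verify that condition for free and for interacting fermions, and Section IV summarizes.

## I. Gauge-Coupled Chain

We consider a ring of $L$ sites with fermions $c_x$ and densities $n_x$. The link $(x,x+1)$ carries a spin $1/2$, with $P_x=S_x^+S_x^-$ and $X_x=S_x^++S_x^-$. The Hamiltonian is

$$
H(\phi)=\sum_x\left(e^{i\phi P_x}c_{x+1}^\dagger c_x+{\rm H.c.}\right)+\mathcal U , \tag{1}
$$

where $\mathcal U$ is any translation-invariant finite-range function of the densities. At $\phi=0$ and $\phi=2\pi$ the spins decouple, leaving a fermionic chain $H_{\rm f}$.

We start from the thermal state of $H_{\rm s}-\mu N$ at any $0<T<\infty$. Here $N=\sum_xn_x$, and $H_{\rm s}$ is any translation-invariant finite-range spin Hamiltonian. This state is $\nu_L\otimes\omega$, where $\omega$ is the product state of filling $\bar n=1/(1+e^{-\mu/T})$. As $L\to\infty$, $\nu_L$ converges to a clustering state $\nu$ [8].

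The deformation has two stages:

1. Interpolate linearly from $H_{\rm s}$ to $H_{\rm f}$. The state commutes with both and does not change.
2. Ramp $\phi=vt$ up to the time $\tau=2\pi/v$.

The term $-\mu N$ commutes with every Hamiltonian on this path and is omitted. Brackets $\langle\cdot\rangle$ denote expectation values at time $\tau$.

We set $\delta n_x=n_x-\bar n$ and $\|O\|_\omega^2=\omega(O^\dagger O)$. For the infinite chain $H_{\rm f}$ we define

$$
G(t)=\omega\big(\delta n_0(t)\,\delta n_0\big),\qquad F_s=\frac1{s^2}\int_0^s\!\!\int_0^sG(t-t')\,dt\,dt' . \tag{2}
$$

By the mean ergodic theorem, $F=\lim_{s\to\infty}F_s$ exists and equals $\|\Pi\,\delta n_0\|_\omega^2$, where $\Pi$ projects onto time-invariant vectors. Thus $F$ measures the frozen part of a local density fluctuation.

*Adiabatically Deformed Ensemble* — Our main result is the following.

> **Theorem.** Assume $F=0$ and set $Q=2\pi\bar n$. Let $\mathcal O$ be a local operator that changes $\sum_xP_x$ by $q$, where $q=0$ or $q\bar n\notin\mathbb Z$. Then, as $v\to0$ and $L\to\infty$ in any manner,
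> $$
> \langle\mathcal O\rangle\to\int_0^{2\pi}\frac{d\theta}{2\pi}\,(\nu\otimes\omega)\big(R_\theta^\dagger\,\mathcal O\,R_\theta\big),\qquad R_\theta=e^{\,i\sum_x(Qx+\theta)P_x}. \tag{3}
> $$
> The assumption holds for $\mathcal U=U\sum_xn_xn_{x+1}$ with any $|U|<2$.

For irrational $\bar n$, Eq. (3) determines the whole state. If $\mu\ne0$, this covers all but countably many temperatures.

Take the paramagnet $H_{\rm s}=-\Omega\sum_xX_x$, with polarization $m=\tanh(\Omega/T)\neq0$. The initial state is then a product state. At every filling and for all $r\ne0$, Eq. (3) gives

$$
\langle S_x^+\rangle\to0,\qquad \langle S_0^+S_r^-\rangle\to\frac{m^2}{4}\,e^{iQr}. \tag{4}
$$

The connected correlation does not decay at all. The limit is therefore not a Gibbs state of any chain in Araki's class. The states mixed in Eq. (3) are spirals, each stationary under $H_{\rm f}$, and a translation shifts $\theta$ by $Q$. Both the initial state and the entire path are translation invariant, so this symmetry is broken spontaneously.

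We may even close the loop by reversing the first stage, which conserves every $X_x$. The system then has its original Hamiltonian again. For $\mu\ne0$ it nevertheless retains $\langle X_x\rangle\to0$ and $\langle X_0X_r\rangle\to\frac12m^2\cos Qr$ at all later times.

*Derivation: Gauge Transformation* — The $P_x$ are conserved during the winding. In a spin configuration $p$ the fermions evolve with a Hamiltonian $H_p(\phi)$ and a propagator $V_p(t)$. Consider configurations $p,p'$ that agree outside a fixed interval. Let $d_x=p_x-p'_x$, and suppose $\sum_xd_x=0$. Define

$$
a_x=\sum_{y<x}d_y,\qquad A=\sum_xa_x\,\delta n_x,\qquad |a|=\sum_x|a_x| .
$$

The integers $a_x$ vanish outside the interval, and $\sum_xa_x=-\sum_xxd_x$. Since $a_{x+1}-a_x=d_x$, we have $H_p=e^{i\phi A}H_{p'}e^{-i\phi A}$. Hence $Y(t)=V_{p'}^\dagger e^{-ivtA}V_p$ obeys

$$
\dot Y=-ivA(t)\,Y,\qquad A(t)=V_{p'}^\dagger(t)\,A\,V_{p'}(t). \tag{5}
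$$

The operator $\sum_xa_xn_x$ has integer spectrum, so

$$
Y(\tau)=e^{-iQ\sum_xxd_x}\,V_{p'}^\dagger(\tau)V_p(\tau). \tag{6}
$$

It remains to show that $Y(\tau)$ is close to $1$.

*Derivation: Time Averaging* — The density matrix of $\omega$ is a function of $N$. Therefore $\omega$ is invariant under number-conserving unitaries, and $\|\cdot\|_\omega$ is unchanged when they multiply from either side.

Divide the ramp into $M$ windows of length $s=\tau/M$ and write $Y(\tau)=Y_M\cdots Y_1$. Telescoping gives $\|Y(\tau)-1\|_\omega\le\sum_j\|Y_j-1\|_\omega$. By Eq. (5), $Y_j-1$ equals $-iv\int_jA(t)\,dt$ up to a remainder of norm at most $\frac12(vs|a|)^2$. Using $Mvs=2\pi$ and Eq. (6), we obtain

$$
\big\|V_p(\tau)-e^{iQ\sum_xxd_x}V_{p'}(\tau)\big\|_\omega\le2\pi|a|\left(\epsilon+\tfrac12vs|a|\right). \tag{7}
$$

Here $\epsilon$ is the supremum of $\|s^{-1}\int_j\delta n_x(t)\,dt\|_\omega$ over sites, windows and configurations $p'$.

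The square of this norm is the window average of $\omega(\delta n_x(t)\delta n_x(t'))$. By invariance of $\omega$, this correlator involves only the propagator from $t'$ to $t$. A static gauge transformation removes the phases $vt'p'_y$ from every link except the one farthest from $x$, without changing $\omega$ or $n_x$. The phases left on the other links are at most $vs$.

We now use the Lieb–Robinson bound [15]. For bounded finite-range couplings, possibly time dependent, local operators at distance $\ell$ satisfy $\|[O(t),O']\|\le C\|O\|\|O'\|e^{C|t|-\ell/C}$. Combined with Duhamel's formula it gives

$$
\big|\omega(\delta n_x(t)\delta n_x(t'))-G(t-t')\big|\le Cvs^2(1+s)+Ce^{Cs-L/C}, \tag{8}
$$

uniformly in $p'$ and in the window.

Fix $s_0$ and choose $M=\lceil\tau/s_0\rceil$. As $v\to0$ and $L\to\infty$, in any manner, $s\to s_0$ and $\epsilon^2\to F_{s_0}$. Sending $s_0\to\infty$ afterwards yields

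$$
\limsup\ \sup_{p,p'}\big\|V_p(\tau)-e^{iQ\sum_xxd_x}V_{p'}(\tau)\big\|_\omega\le2\pi|a|\sqrt F, \tag{9}
$$

where the supremum is taken at fixed $d$.

*Derivation: Observables* — We may assume that $\mathcal O$ conserves $N$, since otherwise both sides of Eq. (3) vanish.

For $q=0$ it suffices to take $\mathcal O=|p\rangle\langle p'|\otimes O$, where $p,p'$ are now configurations of an interval with $\sum_xd_x=0$. Summing over the configurations $\eta$ of the remaining spins,

$$
\langle\mathcal O\rangle=\sum_\eta\nu_L\big(|p\eta\rangle\langle p'\eta|\big)\;\omega\big(V_{p\eta}^\dagger\,O\,V_{p'\eta}\big). \tag{10}
$$

By the Cauchy–Schwarz inequality, the moduli of the first factors sum to at most one. By the same inequality and invariance of $\omega$, the second factor differs from $e^{-iQ\sum_xxd_x}\omega(O)$ by at most $\|O\|$ times the left side of Eq. (7). With Eq. (9) and $F=0$, this proves Eq. (3) for $q=0$.

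For $q\bar n\notin\mathbb Z$, let $\mathcal M=\ell^{-1}\sum_{x=1}^\ell\mathcal O_x$ be an average of translates. The evolved state is translation invariant, so

$$
|\langle\mathcal O\rangle|^2=|\langle\mathcal M\rangle|^2\le\langle\mathcal M^\dagger\mathcal M\rangle .
$$

The operator $\mathcal M^\dagger\mathcal M$ has $q=0$. With $\tilde{\mathcal O}_x$ the translates of $R_0^\dagger\mathcal OR_0$, its expectation therefore tends to

$$
\frac1{\ell^2}\sum_{x,y=1}^{\ell}e^{iqQ(x-y)}\,(\nu\otimes\omega)\big(\tilde{\mathcal O}_x^\dagger\tilde{\mathcal O}_y\big).
$$

This vanishes as $\ell\to\infty$, because $\nu\otimes\omega$ clusters and $e^{iqQ}\ne1$. Hence $\langle\mathcal O\rangle\to0$, as Eq. (3) asserts. This proves the theorem apart from its last sentence, which is the subject of the next two sections.

## II. Free Fermions

For $\mathcal U=0$ the fermions interact only with the link spins. Wick's theorem gives $G(t)=\bar n(1-\bar n)J_0(2t)^2$, with $J_0$ the Bessel function. Since $J_0(2t)^2\le\min(1,1/|t|)$, we have $F=0$.

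*Finite Speed* — Let $L=\infty$. The correlator in Eq. (8) equals $\bar n(1-\bar n)|g|^2$, where $g$ is the single-particle return amplitude. After the static gauge transformation, the single-particle Hamiltonian at time $t''$ differs from the free one by at most $2v|t''-t'|$ in norm. Thus $|g|\le|J_0(2t-2t')|+vs^2$, and for $s\ge1$

$$
\epsilon^2\le\frac{1+\ln s}{s}+\frac{v^2s^4}{2}.
$$

Choose $s$ between $v^{-2/5}$ and $2v^{-2/5}$. The operator $S_0^+S_r^-$ has $|a|=r$, so for $v\le1/2$, Eqs. (7) and (10) give

$$
\big|\langle S_0^+S_r^-\rangle-e^{iQr}\nu(S_0^+S_r^-)\big|\le C\,r\,v^{1/5}\sqrt{\ln(1/v)} . \tag{11}
$$

The second term of Eq. (7) is absorbed when $rv^{1/5}\le1$, and otherwise the bound is trivial. The constant is independent of temperature. Order over a distance $r$ thus requires a ramp time that is only polynomial in $r$.

*Finite Size* — The limit $v\to0$ at fixed $L$ can be taken in closed form:

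$$
\lim_{v\to0}\langle S_0^+S_r^-\rangle=\nu_L(S_0^+S_r^-)\left(1-\bar n+\bar n\,e^{2\pi ir/L}\right)^L . \tag{12}
$$

To see this, note that the two configurations in each term of Eq. (10) have the same number $N_\uparrow\ge1$ of up spins. For a configuration $p$ of the whole ring, write $p_x=N_\uparrow/L+b_{x+1}-b_x$ with $\sum_xb_x=0$.

The single-particle Hamiltonian is then $e^{i\phi b}\bar h\,e^{-i\phi b}$. Here $\bar h$ has plane-wave eigenstates with energies $E_k=2\cos(k-\phi N_\uparrow/L)$. Let $\bar u$ be its propagator and write the full one as $u_p=e^{i\phi b}\bar u\,w$. Then

$$
i\partial_\phi w=\bar u^\dagger b\,\bar u\,w .
$$

In the plane-wave basis $\bar u^\dagger b\bar u$ has zero diagonal. Its other entries carry the phases $v^{-1}\int(E_k-E_{k'})\,d\phi$, which are stationary at only finitely many $\phi$ because $N_\uparrow\ge1$. Hence $\int_0^\phi\bar u^\dagger b\bar u\,d\phi'\to0$ uniformly in $\phi$, and one integration by parts gives $w\to1$.

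The functions belonging to $p$ and $p'$ satisfy $b-b'=a-r/L$. At $\phi=2\pi$ we therefore get $u_p^\dagger u_{p'}\to e^{2\pi ir/L}$. The identity $\omega(V_p^\dagger V_{p'})=\det(1-\bar n+\bar n\,u_p^\dagger u_{p'})$ now gives Eq. (12).

For large $L$ and $r\lesssim\sqrt L$, the last factor of Eq. (12) behaves as $e^{iQr}e^{-2\pi^2\bar n(1-\bar n)r^2/L}$. The derivation also shows where the order is stored. All level populations follow the ramp adiabatically, as in Ref. [1], but degenerate spin configurations collect different Berry phases [16]. With a non-degenerate spectrum a closed cycle would have no effect.

*Speed Limit* — For any $\mathcal U$ and $L=\infty$, Eq. (4) cannot hold uniformly in the filling beyond $r\sim v^{-1/2}$. Suppose it holds with error at most $m^2/8$ at two fillings that differ by $1/(2r)$ and stay away from $0$ and $1$. The two target values have opposite signs, so the actual values differ by at least $m^2/4$.

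By the Lieb–Robinson bound, for $\tau\ge1$ the evolved operator lies within $m^2/16$ of an operator of norm at most one on $\ell\le r+C\tau$ sites. By Pinsker's inequality, the two initial states differ on these sites by at most $C\sqrt\ell/r$ in trace norm. Hence $m^2/8\le C\sqrt{r+C\tau}/r$, which forces $r\le C'v^{-1/2}$.

## III. Interacting Fermions

We now verify $F=0$ for the nearest-neighbor interaction of Ref. [1], with $U=2\cos\gamma$ and $0<\gamma<\pi$. Ref. [17] proves ergodicity along almost every space-time ray for general chains. That does not settle the ray at rest, which is the one we need.

After a Jordan–Wigner transformation, and up to a multiple of $N$, we have $H_{\rm f}=\sum_xh_x$. The bond term $h_x$ annihilates $|00\rangle$ and $|11\rangle$ and acts as $\sigma^x-\cos\gamma$ on the two one-particle states. We use two standard facts about this XXZ chain [18].

(i) There are commuting, translation-invariant, finite-range, number-conserving charges $I_1=H_{\rm f},I_2,\dots$. The derivations $\mathcal D_j=i[I_j,\cdot\,]$ and the boost $\mathcal B=i[\sum_xxh_x,\cdot\,]$ satisfy $[\mathcal B,\mathcal D_j]=\mathcal D_{j+1}$.

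(ii) Let the gate $\check R_x(u)$ on sites $x,x+1$ fix $|00\rangle$ and $|11\rangle$ and act on the one-particle states as

$$
\frac{\sin\gamma+\sigma^x\sin\lambda}{\sin(\gamma+\lambda)},\qquad\lambda=-iu\sin\gamma .
$$

It is unitary for real $u$, equals $1-iuh_x+O(u^2)$, and obeys the Yang–Baxter equation

$$
\check R_x(u')\check R_{x+1}(u+u')\check R_x(u)=\check R_{x+1}(u)\check R_x(u+u')\check R_{x+1}(u'). \tag{13}
$$

We work in the Hilbert space of operators with inner product $(O,O')=\omega(O^\dagger O')$. In this space $\mathcal B$ and all $\mathcal D_j$ are skew-symmetric.

*Invariant Vectors* — Let $\mathcal K$ be the span of all $\mathcal D_jO$ with $j\ge1$ and $O$ local. By (i), $\mathcal B\mathcal K\subset\mathcal K$. We claim that $\Pi\mathcal K=0$. The argument is a virial identity in the spirit of Ref. [19].

Differentiate $(e^{(s-t)\mathcal D_j}O',\mathcal Be^{s\mathcal D_j}O)$ with respect to $s$. This is allowed because evolved local operators have exponentially small tails. By (i) the derivative is independent of $s$, and integrating from $0$ to $t$ gives

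$$
t\,(O',e^{t\mathcal D_j}\mathcal D_{j+1}O)=-(\mathcal BO',e^{t\mathcal D_j}O)-(O',e^{t\mathcal D_j}\mathcal BO).
$$

The right side is bounded in $t$, so $e^{t\mathcal D_j}\mathcal D_{j+1}O$ tends weakly to zero. A vector invariant under the flow of $I_j$ is therefore orthogonal to every $\mathcal D_{j+1}O$.

In one dimension the Taylor series of $e^{t\mathcal D_{j+1}}O$ converges in norm [8]. Such a vector is thus also invariant under the flow of $I_{j+1}$. Induction on $j$ proves the claim.

*A Dressed Density* — For $y=0,1$ we set $W=\check R_{y-1}\check R_{y-2}\cdots\check R_{y-\ell}$ and

$$
\chi_y(u)=\lim_{\ell\to\infty}W^{-1}\delta n_yW .
$$

To see that the limit exists, split the operator after each gate into two parts. One acts as the identity on the leftmost site reached, and it commutes with all later gates. The other is the orthogonal remainder.

The next gate acts on the remainder through $\mathbb 1\otimes o$, where $o$ is a single-site operator with $\omega(o)=0$. Let $z=\sin\gamma/\sin(\gamma+\lambda)$. A direct computation shows that the component of $\check R^\dagger(\mathbb 1\otimes o)\check R$ acting as the identity on the new site is $\mathbb 1\otimes\mathcal Eo$, where

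$$
\mathcal E\,\delta n=|z|^2\delta n,\qquad\mathcal E\sigma^+=[(1-\bar n)\bar z+\bar nz]\,\sigma^+,\qquad\mathcal E\sigma^-=(\mathcal E\sigma^+)^\dagger .
$$

For real $u$ we have ${\rm Re}\,z>0$, so $\mathcal E$ is invertible. By unitarity the remainder then shrinks by a factor $\kappa(u)<1$ at each gate. By continuity this persists in a complex neighborhood of each real $u$. Hence $\chi_y(u)$ exists and is real analytic on the whole real axis.

Near $u=0$ the $\ell$-th gate changes the operator only at order $u^\ell$. All Taylor coefficients of $\chi_y$ at $u=0$ are therefore local.

*Taylor Coefficients* — Take $y=0$, and let $W^{(x)}$ be $W$ with the factor $\check R_x$ differentiated. The derivative of Eq. (13) at $u'=0$ implies

$$
-ih_xW+iWh_{x+1}=W^{(x)}-W^{(x+1)},\qquad-\ell\le x\le-2 .
$$

Multiplying by $x+1$ and summing, we find

$$
\partial_uW=-i\sum_{x=-\ell}^{-2}(x+1)h_x\,W+iW\!\!\sum_{x=-\ell+1}^{-1}\!\!xh_x+\ell\,W^{(-\ell)} .
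$$

We insert this into $\partial_u(W^{-1}\delta n_0W)=[W^{-1}\delta n_0W,\,W^{-1}\partial_uW]$. The first sum commutes with $n_0$ and drops out. The second produces $-\mathcal B$, apart from the terms with $x\le-\ell$. Those terms and $W^{-1}W^{(-\ell)}$ involve only sites $x\le-\ell+1$, so they contribute at order $u^{\ell-1}$.

Letting $\ell\to\infty$, and then translating by one site, we obtain as identities of power series

$$
\partial_u\chi_0=-\mathcal B\chi_0,\qquad\partial_u\chi_1=-(\mathcal B-\mathcal D_1)\chi_1 .
$$

Let $e_j$ be the $j$-th derivative of $\chi_0-\chi_1$ at $u=0$. Since $h_0$ conserves $n_0+n_1$,

$$
e_1=i[h_{-1},n_0]-i[h_0,n_1]=\mathcal D_1n_0,\qquad e_{j+1}=-\mathcal Be_j-\mathcal D_1\,\partial_u^j\chi_1(0).
$$

Thus $e_j\in\mathcal K$ for all $j\ge1$. By analyticity, $\Pi(\chi_0-\chi_1)$ is independent of $u$ and equals $\Pi(\delta n_0-\delta n_1)$.

On the other hand, unitarity gives

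$$
\|\chi_0-\chi_1\|_\omega=\|\delta n_0-\check R_0^\dagger\,\delta n_1\check R_0\|_\omega .
$$

This vanishes as $u\to\infty$, where $z\to0$ and the gate becomes a swap up to phases. Therefore $\Pi\delta n_0=\Pi\delta n_1$, and by translation $\Pi\delta n_x$ is independent of $x$. Averaging over $\ell$ sites gives $F\le\bar n(1-\bar n)/\ell$ for every $\ell$. Hence $F=0$, which completes the proof of the theorem.

*Breaking Integrability* — Eqs. (9) and (10) hold for every $\mathcal U$ and give

$$
\limsup\big|\langle S_0^+S_r^-\rangle-e^{iQr}\nu(S_0^+S_r^-)\big|\le2\pi r\sqrt F . \tag{14}
$$

We have $F\le F_s$ for every $s$, and $F_s$ is continuous in the couplings by the Lieb–Robinson bound. If we add any finite-range density interaction of strength $U'$, it follows that $F\to0$ as $U'\to0$. The spiral then survives arbitrarily slow ramps over distances $r\ll F^{-1/2}$, a scale that diverges as $U'\to0$. We expect $F=0$ for every chain that does not localize charge, but we have not proved this.

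## IV. Summary

Adiabatic deformation of a thermal ensemble can reach a phase that equilibrium forbids, which answers the question left open in Ref. [1]. One slow winding of a spin-dependent hopping phase converts the uniform polarization of a paramagnet into the spontaneous spiral order of Eq. (3). The correlations do not decay, in contrast to the power laws obtained before. The result is exact at every finite initial temperature and for all $|U|<2$, and the wave vector is fixed by the filling alone.

Three limitations remain. For free fermions our bounds place the ordering length between $v^{-1/5}$, up to a logarithm, and $v^{-1/2}$, so the exponent is not determined. For non-integrable chains, strict long-range order is conditional on $F=0$. Finally, the link spins must have no other couplings during the winding, and we claim no stability against their dephasing. Density-dependent hopping phases have been realized with ultracold and Rydberg atoms [20], which makes these platforms natural candidates for a test.
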